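\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsubsection}
\newtheorem{introthm}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
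\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\fkN}{\mathfrak{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lps}{[\![}
\newcommand{\rps}{]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Lifting Frobenius and strong compatibility]{Lifting Frobenius and strong compatibility for semistable abelian varieties}
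\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kisin and Zhou proved that, at a place of semistable reduction, the Weil--Deligne representations of an abelian variety with values in its Mumford--Tate group are defined over $\Q$ and independent of $\ell$, the residue characteristic included. We give a short proof which uses no integral models of Shimura varieties, no shtukas and no Langlands correspondence. Its main step lifts the Frobenius endomorphism together with the Hodge tensors, by moving a Breuil--Kisin module first into a Borel subgroup and then into a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $\rmE\subset\bbC$, let $V=\rmH^1(A(\bbC),\Q)$, and let $\bfG\subset\GL(V)$ be the Mumford--Tate group. Hodge classes on abelian varieties are absolutely Hodge \cite{De}. Hence, once $\rmE$ is large enough, the Galois action on $V\otimes\Q_\ell$ factors through $\bfG(\Q_\ell)$ for every $\ell$, and we assume that this is so. Fix a place $v$ of $\rmE$ above a prime $p$, and isomorphisms $\iota_\ell:\bar\Q_\ell\cong\bbC$. Grothendieck's monodromy theorem for $\ell\neq p$, and Fontaine's theory for $\ell=p$, attach to $A$ a representation
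$$\rho^{\WD,\bfG}_{A,\ell,v}:\WD_v\rightarrow\bfG(\bbC)$$
of the Weil--Deligne group at $v$. It is well defined up to the relation $\sim_{\bfG}$ of $\bfG(\bbC)$-conjugacy. The formalism of motives predicts (cf.~\cite[12.6]{Serre}) that its class does not depend on $\ell$ and is \emph{defined over $\Q$}, that is, fixed by $\Aut(\bbC)$.

Noot \cite{Noot1}, \cite{Noot2} obtained results of this kind for a coarser equivalence relation, under a neatness condition on Frobenius. Kisin and Zhou proved the prediction for good reduction, $p>2$ and $\ell\ne p$ in \cite{KZ1}, and then in the following generality \cite[Theorem 1.2]{KZ2}.

\begin{introthm}\label{introthm:main}
Suppose that $A$ has semistable reduction at $v$. Then there is a $\bfG$-valued Weil--Deligne representation $\rho^{\WD,\bfG}_{A,v}$, defined over $\Q$, with
$$\rho^{\WD,\bfG}_{A,v}\sim_{\bfG}\rho^{\WD,\bfG}_{A,\ell,v}\quad\text{for every prime $\ell$, including $\ell=p$.}$$
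\end{introthm}

Our purpose is to give a simpler proof of this theorem, for all $p$.

The argument of \cite{KZ2} has three stages. Points on a parahoric integral model of a Shimura variety are lifted, up to isogeny, to special points; this uses $p$-adic shtukas \cite{PR2} and the connected components of affine Deligne--Lusztig varieties \cite{GLX}. A curve through the boundary of an integral toroidal compactification \cite{MP} then moves the problem to a function field. There it is solved by the theorems of Lafforgue \cite{Laf} and Abe \cite{Abe}. More recently, Milne \cite[1.13]{Milne} has explained how the case of good reduction follows from his rationality conjecture, now proved in \cite{OAI}. That proof, however, takes the lifting theorem of \cite{KZ2} as an input.

We use none of these results. The case of good reduction comes from the following statement, whose precise form is Theorem \ref{thm:lift}. It is weaker than lifting to a special point, but it can be proved directly.

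\begin{introthm}\label{introthm:lift}
Suppose that $A$ has good reduction at $v$. For a suitable totally real field $F$, the reduction of $A\otimes F$ is isogenous to the reduction of an abelian variety $A'$ over a $p$-adic field, in such a way that the tensors defining $\bfG$ are Hodge tensors on $A'$ and the Frobenius at $v$ lifts to $\End(A')\otimes\Q$.
\end{introthm}

The lifted Frobenius acts on the Betti cohomology of $A'$, and this gives one conjugacy class for all $\ell$.

To find $A'$, we take $F$ so large that the Frobenius of the isocrystal of $A\otimes F$ lies in a split maximal torus of $\bfG$ over $F\otimes\Q_p$. The Frobenius matrix $X(u)$ of the Breuil--Kisin module is a product $X_1\cdots X_d$ of minuscule factors, one for each embedding of $F$. Two such products whose factors agree at $u=0$ are fibers of an explicit one-parameter family, along which the tensors remain Hodge. By the Iwasawa decomposition the $X_i(0)$ can be made upper triangular, so one such family leads to upper triangular $X_i$. We then conjugate by a contracting element of the torus. This is only an isogeny, but after a change of bases it makes the $X_i(0)$ diagonal. A second family leads to diagonal $X_i$. These commute with Frobenius, which therefore lifts.

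For bad reduction, we replace the uniformizer by a variable $t$ in the periods of $A$ and let $t$ tend to $0$. This carries the Hodge tensors to the graded pieces of Raynaud's $1$-motive. Those pieces have good reduction, so the previous argument controls the class of Frobenius. A few lines of linear algebra show that Frobenius determines the monodromy operator.

The results we quote are general ones: the theorems of Deligne and Blasius--Wintenberger on Hodge classes, the algebraicity of Hodge loci, Dieudonn\'e and Breuil--Kisin theory, and the extension of reductive torsors over regular surfaces. For bad reduction we also need the uniformization of degenerating abelian varieties and the de Rham comparison theorem in families.

Several of the ideas have earlier sources. The passage to $A\otimes F$ is taken from \cite{KZ1}, and the deduction of independence of $\ell$ from a lift of Frobenius is as in \cite{Ki3} and \cite{KZ2}. The method of deforming with tensors goes back to Faltings \cite{Fa}, and the reductive structure on a Breuil--Kisin module is constructed as in \cite{Ki2} and \cite{KP}. The factorization of $X$ is a form of the splitting models of Pappas--Rapoport \cite{PR1}; compare the convolution structures of \cite{BLL}. Moving from triangular to diagonal objects is familiar from proofs of potential diagonalizability \cite[\S1.4]{BLGGT}, \cite{GL}. The rationality of Hodge tensors with respect to $p$-adic uniformization is due to Madapusi Pera \cite{MP}. We prove the version we need directly, with a family modelled on Raynaud's decomposition \cite{Ra} and on the boundary curves of \cite{KZ2}. That purity determines monodromy is \cite[Lemma 1.4]{TY} for $\GL_n$, and the open orbit that we use is the one studied by Vogan \cite{Vo}. The new point is that two families and one isogeny suffice to lift Frobenius with the Hodge tensors.

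The paper is arranged as follows. In \S\ref{sec:hodge} we give a criterion for a Hodge tensor to spread over a family. Frobenius is lifted in \S\ref{sec:lift}, and the degeneration is carried out in \S\ref{sec:semistable}. Theorem \ref{introthm:main} is deduced in \S\ref{sec:indep}.

\section{Hodge tensors}\label{sec:hodge}

\subsection{Realizations}

\subsubsection{}\label{sssec:realizations}
Let $K=\rmE_v$, with residue field $\bbF_q$, where $q=p^r$. Put $K_0=W(\bbF_q)[1/p]$. The letter $L$ always denotes a finite extension of $K$ in $\bar K$, with residue field $k$, uniformizer $\pi$ and absolute Galois group $\Gamma_L$. We fix an abstract isomorphism $\bar K\cong\bbC$ extending $\rmE\subset\bbC$; it is unrelated to $\iota_p$. An abelian variety $B$ over $L$ then has rational Betti cohomology, which we write $\rmH^1(B)$.

For a rational Hodge structure $H$, let $H^\otimes=\bigoplus_{a,b}H^{\otimes a}\otimes H^{\vee\otimes b}$. A \emph{Hodge tensor} is an element of type $(0,0)$ in $H^\otimes$ or in a Tate twist of it. A Hodge tensor $s$ of $\rmH^1(B)$ has \'etale components $s_\ell$ and a de Rham component $s_{\dR}$. After enlarging $L$, the former are $\Gamma_L$-invariant and the latter is $L$-rational \cite[Theorem 2.11]{De}. We use two further facts.
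\begin{enumerate}
\item[(a)] The $p$-adic comparison isomorphism takes $s_p$ to $s_{\dR}$. We need this when $B$ comes from a number field \cite{Bl}, and when $B$ has good reduction \cite[Theorem 5.6.3]{Mo}.
\item[(b)] For an abelian scheme $B$ over $\calO_L$ there is a canonical isomorphism $\rmH^1_{\dR}(B_L)\cong\rmH^1_{\cris}(B_k)\otimes_{W(k)}L$. A homomorphism up to isogeny between the special fibers of two such schemes lifts if and only if it respects the Hodge filtrations \cite[Theorems 2.4 and 3.15]{BO}.
\end{enumerate}

\subsubsection{}\label{sssec:conj}
Let $\bfM\subset\GL(H)$ be a connected reductive $\Q$-group which is the stabilizer of tensors $s_\alpha\in H^\otimes$. Write $\Conj_{\bfM}$ for the spectrum of its ring of class functions. Two semisimple elements of $\bfM(\bbC)$ are conjugate exactly when they have the same image in $\Conj_{\bfM}(\bbC)$.

A \emph{form} of $(H,s_\alpha)$ over a field $C\supset\Q$ is a $C$-vector space with tensors which becomes isomorphic to $(H,s_\alpha)$ over an extension of $C$. Two such isomorphisms differ by an element of $\bfM$. An automorphism $\gamma$ of a form therefore has a well defined class $[\gamma]\in\Conj_{\bfM}(C)$.

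\subsection{Spreading out}

\begin{lemma}\label{lem:spread}
Let $\calR\subset\bbC\lps x\rps$ be a normal $\bbC$-subalgebra, $\calA$ a polarized abelian scheme over $\calR$, and $s$ a Hodge tensor of the fiber at $x=0$. Assume:
\begin{enumerate}
\item for some $\ell$, the component $s_\ell$ is invariant under $\pi_1(\Spec\calR)$;
\item the horizontal section over $\bbC\lps x\rps$ through $s_{\dR}$ lies in $\Fil^0$.
\end{enumerate}
Then $\calA$ descends to $Z=\Spec\calR_1$, for a finitely generated normal subalgebra $\calR_1\subset\calR$, in such a way that $s$ extends to a flat section on $Z(\bbC)$ which is Hodge at every point.
\end{lemma}

\begin{proof}
Descend $\calA$ and its polarization to some normal $Z=\Spec\calR_1$, and let $z$ be the point $x=0$. The inclusion $\calR_1\subset\bbC\lps x\rps$ extends to the analytic local ring of $Z$ at $z$. The kernel of this extension is a prime ideal, and defines an irreducible analytic germ $\Sigma$. By (2), the flat continuation of $s$ lies in $\Fil^0$ along $\Sigma$, so it is Hodge there. No nonzero element of $\calR_1$ vanishes on $\Sigma$.

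Outside a countable union of proper algebraic subvarieties of $Z$, every Hodge tensor remains Hodge at all nearby points \cite{CDK}. By Baire's theorem, an irreducible representative of $\Sigma$ is not contained in that union. Thus the continuation of $s$ is Hodge on a nonempty open set. It is then Hodge on the whole universal cover of $Z(\bbC)$, which is irreducible because $Z$ is normal.

The monodromy orbit of $s$ consists of Hodge tensors which lie in one lattice and have the same length for the polarization. It is therefore finite, and defines a connected finite \'etale cover $Z'\to Z$ over which $s$ extends. By (1), the map $\Spec\calR\to Z$ lifts to $Z'$, sending $x=0$ to the point $s$. The resulting map $\calO(Z')\to\calR$ is injective, since $\calO(Z')$ is a domain integral over $\calR_1$. Replace $Z$ by $Z'$.
\end{proof}

\subsubsection{}\label{sssec:ring}
The \'etale components of the section just constructed are algebraic. So is its de Rham component, because the Gauss--Manin connection is regular and $Z$ is normal. Hence all of them can be pulled back to $\Spec\calR$.

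In what follows we put
$$R=\calO_L\lps t\rps,\qquad R_{\bbC}=R\otimes_{\calO_L}\bar K=\bigcup_{L'/L\text{ finite}}\calO_{L'}\lps t\rps[1/p].$$
The lemma will be applied to $R_{\bbC}$ with $x=t$, and to $R_{\bbC}[1/t]$ with $x=t-\pi$. Both rings are unions of principal ideal domains, and Taylor expansion embeds them in $\bbC\lps x\rps$.

\section{Lifting Frobenius}\label{sec:lift}

\subsection{Hodge lifts}

\subsubsection{}\label{sssec:setup}
Let $B$ be a polarized abelian scheme over $\calO_K$. Let $U_0$ and $U_2$ be finite dimensional $\Q$-vector spaces on which $\Gamma_K$ acts through a finite unramified quotient, and set
$$H=U_0\oplus\rmH^1(B)\oplus U_2(-1).$$
The outer summands are needed only for bad reduction, and they will never be deformed. Once they are given bases, a Hodge tensor of $H$ is a finite list of Hodge tensors of $\rmH^1(B)$, so \S\ref{sec:hodge} applies to it.

Write $H_\ell$ for the \'etale realizations, and $D=D_{\cris}(H_p)$, a vector space over $K_0$. Let $\gamma_\ell$ be the geometric Frobenius on $H_\ell$ for $\ell\ne p$, and let $\gamma_p=\varphi^r$ on $D$. All these operators are induced by one triple: the geometric Frobenius on $U_0$, the Frobenius endomorphism of $B_{\bbF_q}$, and $q$ times the geometric Frobenius on $U_2$. So they are semisimple, and their eigenvalues on the three summands are $q$-Weil numbers of weights $0$, $1$ and $2$.

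Let $s_\alpha\in H^\otimes$ be finitely many Hodge tensors whose \'etale components are $\Gamma_K$-invariant, and put $s_{\alpha,0}=D_{\cris}(s_{\alpha,p})$. We assume that their stabilizer $\bfM\subset\GL(H)$ is connected and reductive, preserves the three summands, and multiplies the polarization form $\psi$ on $\rmH^1(B)$ by a character $c$. By the comparison isomorphisms, $(H_\ell,s_{\alpha,\ell})$ and $(D,s_{\alpha,0})$ are forms of $(H,s_\alpha)$. Thus $[\gamma_\ell]$ is defined for every $\ell$.

\subsubsection{}
Let $F$ be a totally real field and $B_F=\underline{\Hom}(\calO_F,B)$. Then $\rmH^1(B_F)=\rmH^1(B)\otimes F$, and a multiple of $\Tr_{F/\Q}\circ\psi$ comes from a polarization of $B_F$.

Consider an abelian scheme $B'$ over $\calO_L$, with an action of $F$ up to isogeny and an $F$-linear quasi-isogeny $B'_k\to B_{F,k}$. Put
$$H'=(U_0\otimes F)\oplus\rmH^1(B')\oplus(U_2\otimes F)(-1).$$
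The quasi-isogeny identifies $H'_\ell$ with $H_\ell\otimes F$ for $\ell\neq p$. It also identifies $H'_{\dR}$ with $D_L\otimes F$, where $D_L=D\otimes_{K_0}L$. We regard the tensor spaces of $H'$ over $F$ as direct summands of its tensor spaces over $\Q$.

\begin{definition}
We call $B'$ a \emph{Hodge lift} if the tensor spaces of $H'$ over $F$ contain Hodge tensors $s'_\alpha$ such that
$$s'_{\alpha,\ell}=s_{\alpha,\ell}\otimes1\ \text{ for all }\ell\ne p,\qquad s'_{\alpha,\dR}=s_{\alpha,0}\otimes 1.$$
A subspace of $D_L\otimes F$ is \emph{realizable} if it equals $\Fil^1H'_{\dR}$ for some Hodge lift.
\end{definition}

By \ref{sssec:realizations}(a), $B_F$ itself is a Hodge lift.

\begin{thm}\label{thm:lift}
For suitable $F$ and $L$, some realizable subspace is stable under $\gamma_p\otimes1$. Consequently there is a Hodge lift $B'$ such that the $q$-Frobenius endomorphism of $B_{F,\bbF_q}$ lifts to $\End(B')\otimes\Q$.
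\end{thm}

The second assertion follows from the first by \ref{sssec:realizations}(b). Before giving the proof, we record the consequence that we need.

\begin{cor}\label{cor:good}
There is an element of $\Conj_{\bfM}(\Q)$ which equals $[\gamma_\ell]$ for every $\ell$, including $\ell=p$.
\end{cor}

\begin{proof}
The lifted Frobenius and the given operators on $U_0$ and $U_2$ define an $F$-linear automorphism $\gamma'$ of $H'$. Its $\ell$-adic realization is $\gamma_\ell\otimes1$ for $\ell\neq p$, and its de Rham realization is $\gamma_p\otimes1$. Any one $\ell\ne p$ shows that $(H',s'_\alpha)$ is a form of $(H,s_\alpha)$ over $F$ and that $\gamma'$ fixes the $s'_\alpha$.

The class $[\gamma']\in\Conj_{\bfM}(F)$ therefore agrees with $[\gamma_\ell]$ in $\Conj_{\bfM}(\Q_\ell\otimes F)$. By the Betti--de Rham comparison it agrees with $[\gamma_p]$ in $\Conj_{\bfM}(\bbC\otimes F)$. Now $\Conj_{\bfM}$ is affine, and $(C\otimes1)\cap(1\otimes F)=\Q$ in $C\otimes_{\Q}F$ for any field $C\supset\Q$. So all these classes are rational and equal.
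\end{proof}

The rest of this section proves Theorem \ref{thm:lift}. It is trivial for $B=0$, so we assume $B\ne0$.

\subsection{Breuil--Kisin modules}

\subsubsection{}\label{sssec:BK}
Let $\fkS=W(k)\lps u\rps$. Let $e\in\fkS$ generate the kernel of the map $\fkS\to\calO_L$, $u\mapsto\pi$, and satisfy $e(0)=p$. Extend the Frobenius $\sigma$ of $W(k)$ to $\fkS\lps t\rps$ by $u\mapsto u^p$ and $t\mapsto t^p$. A \emph{Breuil--Kisin module} over $\fkS$ or $\fkS\lps t\rps$ will mean a finite free module with a $\sigma$-linear endomorphism $\varphi=X\sigma$ such that $X$ is invertible away from $e$ and $eX^{-1}$ is integral. Its Cartier dual is the dual module, with $\langle\varphi m,\varphi m'\rangle=e\,\sigma\langle m,m'\rangle$.

For such a module $\fkM$ over $\fkS$, there is a unique matrix $\xi$ over $W(k)[1/p]\lps u\rps$ with
\begin{equation}\label{eqn:xi}
\xi(0)=1,\qquad X\sigma(\xi)=\xi X(0).
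\end{equation}
It is the $u$-adic limit of $\Pi_n\Pi_n(0)^{-1}$, where $\Pi_n=X\sigma(X)\cdots\sigma^n(X)$. It converges on the open unit disc, and $\sigma(\xi)$ is invertible at $u=\pi$ \cite[Lemma 1.2.6]{Ki1}. The filtered isocrystal of $\fkM$ is
$$D(\fkM)=(\fkM/u\fkM)[1/p],\qquad\Fil^1D(\fkM)_L=\ker\xi(\pi).$$
We need the following two results, which hold for every $p$.

\begin{thm}[{\cite{Ki1}, \cite[Theorem 1.2.1]{Ki2}; cf.~\cite[Theorem 3.3.2]{KP}}]\label{thm:kisin}
There is a tensor functor $\Lambda\mapsto\fkM(\Lambda)$ from stable lattices in crystalline representations of $\Gamma_L$ to finite free $\fkS$-modules with an isomorphism $\sigma^*\fkM[1/e]\cong\fkM[1/e]$. It is exact away from the closed point of $\Spec\fkS$. There is a Frobenius-equivariant isomorphism of tensor functors $(\fkM(\Lambda)/u)[1/p]\cong D_{\cris}(\Lambda[1/p])$. If the Hodge filtration jumps only in degrees $0$ and $1$, then $\fkM(\Lambda)$ is a Breuil--Kisin module and this isomorphism respects $\Fil^1$.
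\end{thm}

\begin{thm}[{\cite[\S6 and Proposition 7.1]{Lau}}]\label{thm:lau}
There is an anti-equivalence $\fkN\mapsto\scrG(\fkN)$, compatible with Cartier duality, from Breuil--Kisin modules over $\fkS\lps t\rps$ to $p$-divisible groups over $R=\fkS\lps t\rps/e$. The value of the contravariant Dieudonn\'e crystal of $\scrG(\fkN)$ on the completed divided power envelope of $(e)$ is the base change of $\sigma^*\fkN$, compatibly with Frobenius. The Hodge filtration is the kernel of $\sigma^*\fkN/e\to\fkN/e$.
\end{thm}

\subsubsection{}\label{sssec:fibers}
In particular, $\varphi$ identifies the isocrystal of $\scrG(\fkN)_k$ with $(\fkN/(u,t))[1/p]$. Let $f$ be $0$ or $u^m$ with $m\ge1$. Then \emph{the Hodge filtration of the fiber of $\scrG(\fkN)$ at $t=f(\pi)$ is that of $D(\fkN|_{t=f})$.}

Indeed, the substitution $t\mapsto f$ commutes with $\sigma$ and extends to the divided power envelopes. So the crystal of this fiber is described in the same way by $\fkN|_{t=f}$. Let $X$ be the matrix of the latter module. The isomorphism of \ref{sssec:realizations}(b) is the value at $u=\pi$ of the unique Frobenius-equivariant trivialization which is the identity at $u=0$, namely $\sigma(\xi)$. The Hodge filtration is therefore the kernel of $X(\pi)\,\sigma(\xi)(\pi)\,X(0)^{-1}=\xi(\pi)$.

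\subsection{Chains}

\subsubsection{}\label{sssec:coordinates}
We now choose $F$ and $L$. As $\gamma_p$ is semisimple, there are a finite extension $F_p/K_0$ and a tensor-preserving isomorphism $D\otimes_{K_0}F_p\cong H\otimes F_p$ which takes $\gamma_p$ to an element $\gamma$ of a split maximal torus of $\bfM_{F_p}$. By weak approximation and Krasner's lemma, $F_p=F\otimes\Q_p$ for some totally real field $F$. Let $d$ be its degree, and let $\calO$ be the ring of integers of $F_p$.

Extend $\bfM_{F_p}$ and the torus to a split reductive group $\calM$ over $\calO$ with maximal torus $\calT$. Choose a Borel subgroup $\calT\calU$ with unipotent radical $\calU$. Choose also an $\calM$-stable lattice $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$ in $H\otimes F_p$, adapted to the three summands.

The space $D\otimes_{\Q_p}F_p$ is the sum of $r$ vector spaces over $F_p$, permuted cyclically by $\varphi$. One of them is $D\otimes_{K_0}F_p$. Transport its trivialization to the others by $\varphi,\dots,\varphi^{r-1}$. This gives a tensor-preserving identification $D\otimes_{\Q_p}F_p=H\otimes(K_0\otimes_{\Q_p}F_p)$ in which
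$$\varphi=b\sigma\ \text{ with }\ b\in\calT(K_0\otimes_{\Q_p}F_p),\qquad\gamma_p\otimes1=\gamma\in\calT(F_p).$$
Explicitly, one component of $b$ is $\gamma$ and the others are $1$.

Take $L$ so large that it contains all conjugates of $F_p$, and that $\Gamma_L$ acts trivially on $U_0$ and $U_2$ and acts on $H\otimes F_p$ through the open subgroup $\calM(\calO)$ of $\bfM(F_p)$. Put
$$S_0=W(k)\otimes_{\Z_p}\calO,\qquad S=\fkS\otimes_{\Z_p}\calO=S_0\lps u\rps,$$
with $\sigma$ acting trivially on $\calO$. The ring $S_0$ is a product of discrete valuation rings with residue field $k$. The $d$ embeddings $F_p\to L$ give $d$ surjections $S\to\calO_L$. Their kernels are distinct primes $(e_1),\dots,(e_d)$, and we arrange that $e=e_1\cdots e_d$. Up to a unit, $e_i$ is an Eisenstein polynomial on one factor of $S$ and is $1$ on the others. On that factor $e_i(0)$ is a uniformizer.

\subsubsection{}
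Let $\mu$ be a minuscule cocharacter of $\calT$. Let $\calP\supset\calT$ be the parabolic subgroup whose roots $\beta$ are those with $\langle\beta,\mu\rangle\leq0$. The opposite unipotent radical $\calN$ is a vector group on which $\mu$ acts by homotheties, and its Weyl translates are affine charts covering $\Fl=\calM/\calP$. If $Q$ is a regular local $\calO$-algebra and $\varpi\in Q$ is a prime element, then
\begin{equation}\label{eqn:flag}
\calM(Q)\mu(\varpi)\calM(Q)/\calM(Q)\xrightarrow{\ \sim\ }\Fl(Q/\varpi),\qquad g\mu(\varpi)\mapsto g\bmod\varpi.
\end{equation}
For a discrete valuation ring this is the usual description of a minuscule Schubert variety. In general, localizing at $\varpi$ shows that the map is well defined, and the charts show that it is surjective. It is injective because an element $g$ which lies in $\calP$ modulo $\varpi$ belongs to $\calN(\varpi Q)\calP(Q)$, so that $\mu(\varpi)^{-1}g\mu(\varpi)\in\calM(Q)$.

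\begin{prop}\label{prop:factor}
There is an isomorphism $\fkM(\Lambda)\cong\Lambda\otimes_{\calO}S$ with the following properties.
\begin{enumerate}
\item The Frobenius is $X\sigma$ with $X\in\calM(S[1/e])$. The isomorphism of Theorem \ref{thm:kisin} is given by an element $y\in\calM(S_0[1/p])$, so that $X(0)=y^{-1}b\sigma(y)$.
\item There are minuscule cocharacters $\mu_i$ of $\calT$ such that
$$X=X_1\cdots X_d,\qquad X_i\in C_i:=\calM(S)\mu_i(e_i)\calM(S).$$
Each $\mu_i$ has weight $0$ on $\Lambda_0$, weight $1$ on $\Lambda_2$, and weights $0$ and $1$ with equal multiplicity on $\Lambda_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Theorem \ref{thm:kisin} to all representations of $\Res_{\calO/\Z_p}\calM$ on $\Z_p$-lattices. They are crystalline, because the faithful representation $H\otimes F_p$ is. We obtain a torsor under $\Res_{\calO/\Z_p}\calM$ on the punctured spectrum of $\fkS$. Equivalently, this is an $\calM$-torsor on the complement of the closed points in $\Spec S$. Since $S$ is regular of dimension $2$ and $\calM$ is reductive, the torsor extends to $S$ \cite[Th\'eor\`eme 6.13]{CS}. It is then trivial by the theorems of Lang and Hensel. A trivialization gives (1).

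(2) Let $Q_i$ be the completed local ring of $S$ at $(e_i)$, a discrete valuation ring with residue field $L$. By the Cartan decomposition, $X\in\calM(Q_i)\mu_i(e_i)\calM(Q_i)$ for some $\mu_i$. Both $X$ and $eX^{-1}$ are integral on $\Lambda$, so $\mu_i$ has weights $0$ and $1$. It is minuscule because $\Lie\bfM\subset\End H$. On each $\Lambda_j$, the multiplicity of the weight $1$ is the corank of $X$ modulo $e_i$, which is the dimension of $\Fil^1$ on the corresponding summand of $D_L$. This gives the last assertion.

The coset $X\calM(Q_1)$ is a point of $\Fl(L)=\Fl(\calO_L)$. By \eqref{eqn:flag} it contains an element $X_1\in C_1$. Then $X_1^{-1}X$ has no pole along $e_1$, and its double cosets at the other $e_i$ are those of $X$. Continue with $e_2,\dots,e_d$. What remains has no pole in codimension one, so it lies in $\calM(S)$. Absorb it into $X_d$.
\end{proof}

We keep these double cosets $C_i$ for the rest of the section.

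\begin{definition}
A \emph{framed tuple} $(y;X_1,\dots,X_d)$ consists of elements $y\in\calM(S_0[1/p])$ and $X_i\in C_i$ such that $X=X_1\cdots X_d$ satisfies $X(0)=y^{-1}b\sigma(y)$. Its \emph{chain} is the sequence
$$y_i=yX_1(0)\cdots X_i(0)\in\calM(S_0[1/p]),\qquad0\le i\le d.$$
Thus $y_0=y$ and $y_d=b\sigma(y_0)$. Its \emph{filtration} is the subspace $y\cdot\ker\xi(\pi)$ of $D_L\otimes F$, where $\xi$ is attached to the Breuil--Kisin module $(\Lambda\otimes_{\calO}S,X\sigma)$.
\end{definition}

The last pair is a Breuil--Kisin module because every $X_i$ and $e_iX_i^{-1}$ is integral on $\Lambda$. The filtration of the tuple in Proposition \ref{prop:factor} is that of $B_F$, so it is realizable.

\begin{lemma}\label{lem:tuples}
Let $(y;X_i)$ be a framed tuple with chain $(y_i)$.
\begin{enumerate}
\item On the $i$-th factor of $L\otimes F=L^d$, its filtration is the weight $1$ space of an $\calM(L)$-conjugate of $\mu_i$. In particular, the $s_{\alpha,0}\otimes1$ lie in $\Fil^0$ for the induced filtration on tensors.
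\item Let $a_0,\dots,a_d\in\calM(S_0[1/p])$ satisfy $a_d=\sigma(a_0)$ and $a_{i-1}^{-1}X_ia_i\in C_i$. Then $(ya_0;a_{i-1}^{-1}X_ia_i)$ is a framed tuple with the same filtration, and its chain is $(y_ia_i)$.
\item If $(y;X_i')$ is a framed tuple with the same chain, then $X_i'=g_iX_ih_i$ for some $g_i,h_i\in\calM(S)$ with $g_i(0)=h_i(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula for $\xi$ as a limit shows that it is a point of $\calM$. Hence $\sigma(\xi)(\pi)\in\calM(L\otimes F)$. By \eqref{eqn:xi}, the filtration is an $\calM(L\otimes F)$-translate of $\ker X(\pi)$. On the $i$-th factor, $X(\pi)$ is the projector onto the weight $0$ space of $\mu_i$, multiplied on both sides by elements of $\calM(L)$.

(2) The product $X$ is replaced by $a_0^{-1}X\sigma(a_0)$, so $\xi$ is replaced by $a_0^{-1}\xi a_0$.

(3) This is clear on the factors of $S$ where $e_i$ is a unit. On the remaining factor, \eqref{eqn:flag} attaches to $X_i$ and $X_i'$ two points of $\Fl(\calO_L)$. They have the same image in $\Fl(k)$, because $X_i(0)=X_i'(0)$. So they lie in one chart, and differ by an $\calO_L$-point of a Weyl conjugate of $\calN$ which is trivial modulo $\pi$. Lift that point to an element $g_i$ which is trivial modulo $u$. Then $h_i=(g_iX_i)^{-1}X_i'$ lies in $\calM(S)$ by \eqref{eqn:flag}, and $h_i(0)=1$.
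\end{proof}

\subsection{Deformation}

\begin{prop}\label{prop:deform}
Suppose that two framed tuples have the same chain. If the filtration of one is realizable, so is that of the other.
\end{prop}

\begin{proof}
Let the tuples be $(y;X_i)$ and $(y;g_iX_ih_i)$, as in Lemma \ref{lem:tuples}(3), and suppose that the first has realizable filtration.

\emph{Step 1: a formal family.} Substitute $t$ for $u$ in $g_i$ and $h_i$, and put
$$\widetilde X=\big(g_1(t)X_1h_1(t)\big)\cdots\big(g_d(t)X_dh_d(t)\big)\in\calM(S\lps t\rps[1/e]).$$
Setting $t=0$ or $t=u^m$ gives a framed tuple, and the two given tuples are obtained from $t=0$ and $t=u$.

The module $\fkN=\Lambda_1\otimes_{\calO}S\lps t\rps$ with $\varphi=\widetilde X\sigma$ is a Breuil--Kisin module over $\fkS\lps t\rps$ with an action of $\calO$. Let $\scrG=\scrG(\fkN)$. The element $y$ identifies the isocrystal of $\scrG_k$ with that of $B_{F,k}$. So $\scrG_k$ is the $p$-divisible group of an abelian variety with $\calO_F$-action which is related to $B_{F,k}$ by a $p$-power quasi-isogeny. By the Serre--Tate theorem, $\scrG$ defines a formal deformation $\calB$ of this abelian variety over $R$, with its $\calO_F$-action.

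\emph{Step 2: algebraization.} Since $\bfM$ preserves the line spanned by $\psi$, the pullback by $y$ of the crystalline polarization form of $B$ is $\delta\psi$ for some $\delta\in S_0[1/p]^\times$. The multiplicities in Proposition \ref{prop:factor}(2) show that $c\circ\mu_i$ is the identity of $\mathbb{G}_m$. Hence $c(\widetilde X)=e\eta$ with $\eta\in S\lps t\rps^\times$. Let $\eta_0$ be the value of $\eta$ at $u=t=0$. Compatibility of the polarization with Frobenius says that $\sigma(\delta)=\eta_0\delta$. The product
$$\widetilde\delta=\delta\prod_{n\ge0}\sigma^n(\eta_0/\eta)$$
converges $(u,t)$-adically in $\delta\cdot S\lps t\rps^\times$ and satisfies $\sigma(\widetilde\delta)=\eta\widetilde\delta$. So the pairing $\Tr_{F_p/\Q_p}\circ(\widetilde\delta\psi)$ on $\fkN[1/p]$ satisfies $\langle\varphi m,\varphi m'\rangle=e\,\sigma\langle m,m'\rangle$.

A multiple of this pairing is a morphism from $\fkN$ to its Cartier dual. By Theorem \ref{thm:lau} and the Serre--Tate theorem, a multiple of the polarization of $B_{F,k}$ lifts to $\calB$. Grothendieck's existence theorem now shows that $\calB$ is a polarized abelian scheme over $R$.

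\emph{Step 3: the tensors.} Over the open unit disc, the Gauss--Manin connection on $\rmH^1_{\dR}(\calB)$ is trivial. Its space of horizontal sections is $\rmH^1_{\cris}(\calB_k)\otimes L$, compatibly with \ref{sssec:realizations}(b) at every point (\cite[\S5]{dJ}, \cite[Proposition 5.15]{RZ}). After adding the two constant summands, we may view the $s_{\alpha,0}\otimes1$ as horizontal tensors on the disc. By \ref{sssec:fibers} and Lemma \ref{lem:tuples}(1), they lie in $\Fil^0$ at $t=\pi^m$ for every $m\geq1$. An analytic function on the disc which vanishes at all these points is zero. So the tensors lie in $\Fil^0$ everywhere.

By \ref{sssec:fibers} and \ref{sssec:realizations}(b), the fiber of $\calB$ at $t=0$ is isogenous to the given Hodge lift, compatibly with the quasi-isogenies to $B_{F,k}$. It therefore carries the Hodge tensors $s'_\alpha$. We have just checked condition (2) of Lemma \ref{lem:spread} for these tensors, with $\calR=R_{\bbC}$ and $x=t$. Condition (1) holds for every $\ell\ne p$, since $\calB[\ell^n]$ is finite \'etale over $R$ and so is constant over $R_{\bbC}$.

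The lemma gives Hodge tensors on the fiber at $t=\pi$. By \ref{sssec:ring}, their $\ell$-adic and de Rham components are values of constant, respectively horizontal, sections on the whole family. These sections equal $s_{\alpha,\ell}\otimes1$ and $s_{\alpha,0}\otimes1$ at $t=0$, and hence everywhere. So the fiber at $t=\pi$ is a Hodge lift. By \ref{sssec:fibers}, it realizes the filtration of the second tuple.
\end{proof}

\subsection{Reduction to a torus}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Call a chain \emph{realizable} if it is the chain of a framed tuple with realizable filtration. By Proposition \ref{prop:deform}, every framed tuple with that chain then has realizable filtration. Proposition \ref{prop:factor} supplies one realizable chain $(y_i)$.

We first move it into the Borel subgroup. By the Iwasawa decomposition there are $a_0,\dots,a_{d-1}\in\calM(S_0)$ with $y_ia_i\in\calT\calU(S_0[1/p])$. Since $b$ lies in $\calT$, the element $y_d\sigma(a_0)=b\sigma(y_0a_0)$ lies in $\calT\calU$ as well. By Lemma \ref{lem:tuples}(2) we may therefore assume that
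$$y_i=\theta_in_i,\qquad\theta_i\in\calT(S_0[1/p]),\quad n_i\in\calU(S_0[1/p]),\qquad0\le i\le d.$$
The relation $y_d=b\sigma(y_0)$ gives $\theta_d=b\sigma(\theta_0)$ and $n_d=\sigma(n_0)$.

Apply \eqref{eqn:flag} to the factor of $S_0$ on which $e_i(0)$ is a uniformizer. The Bruhat decomposition of $\Fl(k)$ shows that
$$y_{i-1}^{-1}y_i=v_i\,\mu_i'(e_i(0))\,w_i,$$
where $v_i\in\calU(S_0)$, $w_i\in\calM(S_0)$, and $\mu_i'$ is a Weyl conjugate of $\mu_i$. (On the other factors take $v_i=1$.) All the other terms lie in the Borel subgroup, so $w_i\in\calT\calU(S_0)$. Put $X_i=v_i\mu_i'(e_i)w_i$. Then $(y_0;X_i)$ is a framed tuple with chain $(y_i)$, so its filtration is realizable.

Next we contract. Choose $\zeta\in\calT(F_p)$ so antidominant that $\zeta^{-1}\calU(S_0)\zeta\subset\calU(S_0)$ and $\zeta^{-1}n_i\zeta\in\calU(S_0)$ for all $i$. Then $\sigma(\zeta)=\zeta$, and
$$\zeta^{-1}X_i\zeta=(\zeta^{-1}v_i\zeta)\,\mu_i'(e_i)\,(\zeta^{-1}w_i\zeta)\in C_i.$$
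Lemma \ref{lem:tuples}(2), with $a_i=\zeta$, shows that the chain $(y_i\zeta)$ is realizable. A second application, with $a_i=\zeta^{-1}n_i^{-1}\zeta\in\calM(S_0)$, shows that the chain $(\theta_i\zeta)$ is realizable.

Let $\bar w_i\in\calT(S_0)$ be the torus component of $w_i$. Then $\theta_{i-1}^{-1}\theta_i=\mu_i'(e_i(0))\bar w_i$. So $(\theta_i\zeta)$ is the chain of the framed tuple
$$\big(\theta_0\zeta;\ \mu_1'(e_1)\bar w_1,\dots,\mu_d'(e_d)\bar w_d\big),$$
whose filtration is therefore realizable. All entries of this tuple lie in $\calT$, and hence so does $\xi$. They commute with $\gamma\in\calT(F_p)$, so the filtration $\theta_0\zeta\cdot\ker\xi(\pi)$ is stable under $\gamma=\gamma_p\otimes1$.
\end{proof}

\section{Semistable reduction}\label{sec:semistable}

\subsection{The weight filtration}

\subsubsection{}\label{sssec:WD}
We return to the abelian variety $A$ of the introduction, and assume that it has semistable reduction over $K$. Fix a polarization of $A$. Fix also finitely many Hodge tensors $s_\alpha\in V^\otimes$ with stabilizer $\bfG$ \cite[\S3]{De}. Their \'etale components are $\Gamma_K$-invariant.

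For $\ell\neq p$, put $\calV_\ell=V_\ell$. Let $\Phi_\ell$ be the action of a lift of geometric Frobenius, and let $N_\ell$ be the monodromy operator. For $\ell=p$, put $\calV_p=D_{\st}(V_p)$, with $\Phi_p=\varphi^r$ and Fontaine's operator $N_p$. The space $\calV_\ell$ carries the tensors $s_{\alpha,\ell}$, or $D_{\st}(s_{\alpha,p})$ if $\ell=p$. They make it a form of $(V,s_\alpha)$, and they are fixed by $\Phi_\ell$ and killed by $N_\ell$.

Extend scalars to $\bbC$ by $\iota_\ell$ and choose a tensor-preserving isomorphism with $V_{\bbC}$. Then $(\Phi_\ell,N_\ell)$ becomes a pair in $\bfG(\bbC)\times\Lie\bfG_{\bbC}$ with $\Ad(\Phi_\ell)N_\ell=q^{-1}N_\ell$. The representation $\rho^{\WD,\bfG}_{A,\ell,v}$ is trivial on inertia and is given by this pair.

\subsubsection{}\label{sssec:raynaud}
Raynaud's uniformization (\cite{Ra}, \cite[Chapters II and III]{FC}) presents $A_K$ as a rigid analytic quotient $\widetilde A/\omega(Y)$. Here $\widetilde A$ is an extension of a polarized abelian scheme $B$ over $\calO_K$ by a torus $\bbT$, the lattice $Y$ has an unramified Galois action, and $\omega:Y\to\widetilde A(\bar K)$ is the period map. Taking valuations gives a map $\nu:Y\to X_*(\bbT)$. The polarization gives an isogeny $Y\to X^*(\bbT)$, which turns $\nu$ into a symmetric positive definite form on $Y$.

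Put $U_0=\Hom(Y,\Q)$ and $U_2=X^*(\bbT)\otimes\Q$, and form $H$, $D$ and $\gamma_\ell$ as in \ref{sssec:setup}. For every $\ell$, the space $V_\ell$ has a Galois-stable filtration $W_0\subset W_1\subset W_2=V_\ell$ with $\gr^WV_\ell=H_\ell$. The polarization form of $A$ induces that of $B$ on $\gr_1$, and it pairs $\gr_0$ with $\gr_2$ through the isogeny above. Consider the Galois-equivariant map
$$\bfn_\ell:V_\ell(1)\twoheadrightarrow U_2\otimes\Q_\ell\xrightarrow[\sim]{\ \nu^\vee\ }U_0\otimes\Q_\ell\hookrightarrow V_\ell.$$
Up to a nonzero scalar, $N_\ell$ is the operator on $\calV_\ell$ induced by $\bfn_\ell$. See \cite[Expos\'e IX]{SGA7} and \cite{Ra} for $\ell\neq p$, and \cite{CI} for $\ell=p$.

\begin{lemma}\label{lem:split}
For every $\ell$, the tensors $s_{\alpha,\ell}$ lie in $W_0V_\ell^\otimes$. There is an isomorphism $\calV_\ell\cong\gr^W\calV_\ell$ which splits the filtration, takes $\Phi_\ell$ to $\gamma_\ell$, and takes the tensors to their images in $\gr^W_0$. In particular, $\Phi_\ell$ is semisimple.
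\end{lemma}

\begin{proof}
We have $\gr^W\calV_\ell=H_\ell$ for $\ell\ne p$ and $\gr^W\calV_p=D$, and $\Phi_\ell$ induces $\gamma_\ell$ on this space. Decompose $\calV_\ell$ according to the weights of the eigenvalues of $\Phi_\ell$. This splits the filtration. The tensors are fixed by $\Phi_\ell$, so they lie in the summand of weight $0$. The assertion about $s_{\alpha,p}$ itself follows because $D_{\st}$ is exact and faithful on semistable representations.
\end{proof}

\subsection{Degeneration of Hodge tensors}

\begin{prop}\label{prop:graded}
There are Hodge tensors $\bar s_\alpha\in H^\otimes$ such that, for every $\ell$, the component $\bar s_{\alpha,\ell}$ is the image of $s_{\alpha,\ell}$ in $\gr_0^WV_\ell^\otimes$.
\end{prop}

\begin{proof}
If $A$ has good reduction, then $H=V$ and there is nothing to prove. In general, let $L/K$ be an unramified extension which splits $Y$ and $\bbT$.

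\emph{Step 1: a degenerating family.} For $y\in Y$ we have $\omega(y)=\omega_0(y)\cdot\nu(y)(\pi)$ with $\omega_0(y)\in\widetilde A(\calO_L)$. Define
$$\omega_t:Y\to\widetilde A(R[1/t]),\qquad\omega_t(y)=\omega_0(y)\cdot\nu(y)(t).$$
Since $\nu$ is symmetric and positive definite, this is a polarized degeneration datum over $(R,tR)$. Mumford's construction (\cite[III.7]{FC}; see also \cite[\S1.2]{MP}) gives a semi-abelian scheme $\calA$ over $R$ with the same $t$-adic completion as $\widetilde A_R$. Over $R[1/t]$ it is a polarized abelian scheme, whose torsion is that of the $1$-motive $\omega_t$. Its fiber over the $L$-point $t=\pi$ is $A_L$.

\emph{Step 2: the tensors spread out.} Over $R[1/pt]$ we have $\omega_t(y)=\omega(y)\cdot\nu(y)(t/\pi)$. Let $g$ be an element of the fundamental group of $\Spec R[1/pt]$, based at $t=\pi$, and let $\bar g$ be its image in $\Gamma_L$. By the description of the torsion, $g$ acts on $V_\ell$ as
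$$\exp(\kappa(g)\bfn_\ell)\circ\bar g,$$
where $\kappa(g)\in\Z_\ell(1)$ is, up to sign, the Kummer cocycle of $t/\pi$. In particular $W_\bullet$ extends to the local system, and over $R_{\bbC}[1/t]$ its graded object is the constant sheaf $H_\ell$.

The operator $N_p$ kills $D_{\st}(s_{\alpha,p})$, so $\bfn_p$ kills $s_{\alpha,p}$. Thus $s_{\alpha,p}$ extends to a section over $R[1/pt]$. Restrict the family to a small closed rigid disc around $t=\pi$. The relative comparison theorem \cite[Theorem 8.8]{Sch} says that its $p$-adic local system is de Rham, with associated filtered connection $\rmH^1_{\dR}(\calA)$. The section $s_{\alpha,p}$ therefore gives a horizontal tensor in $\Fil^0$ on this disc. By \ref{sssec:realizations}(a), its value at $t=\pi$ is $s_{\alpha,\dR}$.

Both conditions of Lemma \ref{lem:spread} now hold, with $\calR=R_{\bbC}[1/t]$ and $x=t-\pi$. After enlarging the subalgebra given by that lemma, we obtain a normal variety $Z=\Spec\calR_1$, with $t\in\calR_1\subset R_{\bbC}$, and a descent of $\calA$ to a semi-abelian scheme over $Z$. Over $Z^\circ=\{t\neq0\}$ it is a polarized abelian scheme, and the $s_\alpha$ extend to flat Hodge tensors there.

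\emph{Step 3: rationality in the limit.} Let $z_0\in Z(\bbC)$ be the image of the point $t=0$ of $\Spec R_{\bbC}$, so that $\calA_{z_0}=\widetilde A_{\bbC}$. The kernel of the exponential map of $\calA$ is a Hausdorff \'etale space over $Z(\bbC)$ with stalks $\rmH_1(\calA_z,\Z)$. On a small connected neighborhood $\Delta$ of $z_0$, the stalk $\rmH_1(\widetilde A,\Z)$ extends to a constant subsheaf. The set $\Delta^\circ=\Delta\cap Z^\circ$ is connected, since $Z$ is normal. On it we obtain a flat filtration
$$\rmH_1(\bbT,\Q)\subset\rmH_1(\widetilde A,\Q)\subset\rmH_1(\calA_z,\Q).$$

Modulo $n$, the constant subsheaf is the finite part of $\calA[n]$ over the henselization $Z^h$ of $Z$ at $z_0$. The map $\Spec\bbC\lps t\rps\to Z$ factors through $Z^h$, and this finite part pulls back to $\widetilde A[n]$. On the connected scheme $Z^h\times_ZZ^\circ$ we can therefore compare our filtration with the $\ell$-adic filtrations of Step 2. It is dual to $W_\bullet$ for every $\ell$, with the same identification of its first two graded pieces. The third piece is dual to the first under the polarization, both rationally and $\ell$-adically. So we obtain an identification
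$$\gr^W\rmH^1(\calA_z,\Q)=H,\qquad z\in\Delta^\circ,$$
which induces the identifications of Step 2 for all $\ell$ at once.

Since $\Spec R_{\bbC}[1/t]$ is connected, the section $s_{\alpha,\ell}$ lies in $W_0$ throughout, and its image in $H_\ell^\otimes$ is constant. Hence $s_\alpha$ lies in $W_0$ on $\Delta^\circ$, and its image $\bar s_\alpha\in H^\otimes$ has the required components.

\emph{Step 4: Hodge type in the limit.} The map $\rmH_1(\widetilde A,\bbC)\to\Lie\calA_z$ depends continuously on $z\in\Delta$. At $z_0$ it is surjective, and it is injective on $\rmH_1(\bbT,\bbC)$; the same is then true near $z_0$. Its kernel is the intersection of $\rmH_1(\widetilde A,\bbC)$ with the Hodge filtration of $\calA_z$. It follows that the filtration induced on $H_{\bbC}$ by the Hodge filtration of $\calA_z$ tends to the Hodge filtration of $H$ as $z\to z_0$.

Two filtrations on a vector space can be split simultaneously. So passing to $\gr^W$ with its induced filtration commutes with tensor operations. As $s_\alpha\in W_0\cap\Fil^0$ at each $z\in\Delta^\circ$, the tensor $\bar s_\alpha$ lies in $\Fil^0$ for each induced filtration, and hence for their limit. It is rational and of weight $0$, so it is a Hodge tensor.
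\end{proof}

\section{Independence of $\ell$}\label{sec:indep}

\subsection{The class of Frobenius}

\begin{prop}\label{prop:frob}
There is an element of $\Conj_{\bfG}(\Q)$ which equals $[\Phi_\ell]$ for every $\ell$, including $\ell=p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:split} and Proposition \ref{prop:graded}, the space $\calV_\ell$ with its tensors and $\Phi_\ell$ is isomorphic to $(H_\ell,\bar s_{\alpha,\ell},\gamma_\ell)$ if $\ell\ne p$, and to $(D,\bar s_{\alpha,0},\gamma_p)$ if $\ell=p$. In particular, $(H,\bar s_\alpha)$ is a form of $(V,s_\alpha)$ over $\Q$. Its automorphism group $\bfG'$ is an inner form of $\bfG$, and $\Conj_{\bfG'}=\Conj_{\bfG}$ as in \ref{sssec:conj}.

The $\bar s_\alpha$ have weight $0$, so the weight cocharacter of $H$ takes values in $\bfG'$. Its centralizer $\bfM\subset\bfG'$ is connected and reductive. It is the stabilizer of the $\bar s_\alpha$ and of the three projectors of $H$, all of which are Hodge tensors with $\Gamma_K$-invariant \'etale components. The group $\bfG$ preserves the polarization form of $A$ up to a scalar. Restricting to the summand of weight $1$ in one $\ell$-adic realization, we see that $\bfM$ does the same for $B$.

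So $\bfM$ satisfies the assumptions of \ref{sssec:setup}. Corollary \ref{cor:good} gives an element of $\Conj_{\bfM}(\Q)$, and we take its image in $\Conj_{\bfG'}(\Q)=\Conj_{\bfG}(\Q)$.
\end{proof}

\subsection{The monodromy operator}

\begin{lemma}\label{lem:orbit}
Let $\Phi\in\bfG(\bbC)$ be semisimple. Suppose that $V_{\bbC}=V^{0}\oplus V^{1}\oplus V^{2}$, where $\Phi$ acts on $V^{i}$ with eigenvalues of absolute value $q^{i/2}$. Put
$$\mathfrak{n}=\{N\in\Lie\bfG_{\bbC}:\Ad(\Phi)N=q^{-1}N\}.$$
Any two elements of $\mathfrak{n}$ which induce isomorphisms $V^{2}\to V^{0}$ are conjugate under the centralizer of $\Phi$ in $\bfG(\bbC)$.
\end{lemma}

\begin{proof}
Every element of $\mathfrak{n}$ kills $V^{0}\oplus V^{1}$ and maps $V^{2}$ into $V^{0}$. Let $N\in\mathfrak{n}$ induce an isomorphism $V^2\to V^0$, and let $N'\in\mathfrak{n}$ be arbitrary. Define $a\in\End V_{\bbC}$ to be $N^{-1}N'$ on $V^{2}$ and $0$ on $V^{0}\oplus V^{1}$. Then $a$ commutes with $\Phi$, and $[N,a]=N'$.

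As $\bfG$ is reductive, there is a $\bfG$-equivariant projection $\End V_{\bbC}\to\Lie\bfG_{\bbC}$. The image of $a$ under it has the same two properties. So the orbit of $N$ under the centralizer has tangent space $\mathfrak{n}$, and is Zariski open in $\mathfrak{n}$. Two nonempty Zariski open subsets of a vector space meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm:main}]
View the pairs $(\Phi_\ell,N_\ell)$ in $\bfG(\bbC)\times\Lie\bfG_{\bbC}$, as in \ref{sssec:WD}. The $\Phi_\ell$ are semisimple by Lemma \ref{lem:split}. By Proposition \ref{prop:frob} they are all conjugate, whatever the choices of the $\iota_\ell$. We may thus assume that they equal a single element $\Phi$.

The decomposition of $V_{\bbC}$ by the absolute values of the eigenvalues of $\Phi$ splits each of the weight filtrations. By \ref{sssec:raynaud}, every $N_\ell$ therefore induces an isomorphism $V^{2}\to V^{0}$. Lemma \ref{lem:orbit} shows that the conjugacy class of $(\Phi_\ell,N_\ell)$ depends neither on $\ell$ nor on $\iota_\ell$. Let $\rho^{\WD,\bfG}_{A,v}$ be a representation in this class.

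Applying $\varsigma\in\Aut(\bbC)$ to the class has the same effect as replacing $\iota_\ell$ by $\varsigma\circ\iota_\ell$. So the class is fixed by $\Aut(\bbC)$, and $\rho^{\WD,\bfG}_{A,v}$ is defined over $\Q$.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[Abe18]{Abe}
T.~Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018), 921--1057.

\bibitem[BLGGT14]{BLGGT}
T.~Barnet-Lamb, T.~Gee, D.~Geraghty, and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

\bibitem[BLHL26]{BLL}
R.~Bartlett, B.~V. Le~Hung, and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[BO83]{BO}
P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983), 159--199.

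\bibitem[Bla94]{Bl}
D.~Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 293--308.

\bibitem[CDK95]{CDK}
E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CI99]{CI}
R.~Coleman and A.~Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999), 171--215.

\bibitem[CTS79]{CS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[Del82]{De}
P.~Deligne, \emph{Hodge cycles on abelian varieties}, Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 9--100.

\bibitem[dJ95]{dJ}
A.~J. de~Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{82} (1995), 5--96.

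\bibitem[Fal99]{Fa}
G.~Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. \textbf{12} (1999), 117--144.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{22}, Springer, 1990.

\bibitem[GL14]{GL}
H.~Gao and T.~Liu, \emph{A note on potential diagonalizability of crystalline representations}, Math. Ann. \textbf{360} (2014), 481--487.

\bibitem[GLX]{GLX}
I.~Gleason, D.~Lim, and Y.~Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.

\bibitem[Kis06]{Ki1}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Kis10]{Ki2}
M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010), 967--1012.

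\bibitem[Kis17]{Ki3}
M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017), 819--914.

\bibitem[KP18]{KP}
M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 121--218.

\bibitem[KZ25a]{KZ1}
M.~Kisin and R.~Zhou, \emph{Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties}, Ann. of Math. \textbf{202} (2025), 1077--1156.

\bibitem[KZ25b]{KZ2}
M.~Kisin and R.~Zhou, \emph{Strongly compatible systems associated to semistable abelian varieties}, arXiv:2505.02165.

\bibitem[Laf02]{Laf}
L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[Lau14]{Lau}
E.~Lau, \emph{Relations between Dieudonn\'e displays and crystalline Dieudonn\'e theory}, Algebra Number Theory \textbf{8} (2014), 2201--2262.

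\bibitem[Mad19]{MP}
K.~Madapusi~Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 393--514.

\bibitem[Mil26]{Milne}
J.~S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem[Moo98]{Mo}
B.~Moonen, \emph{Models of Shimura varieties in mixed characteristics}, Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{254}, Cambridge Univ. Press, 1998, 267--350.

\bibitem[Noo09]{Noot1}
R.~Noot, \emph{Classe de conjugaison du Frobenius d'une vari\'et\'e ab\'elienne sur un corps de nombres}, J. Lond. Math. Soc. \textbf{79} (2009), 53--71.

\bibitem[Noo13]{Noot2}
R.~Noot, \emph{The system of representations of the Weil--Deligne group associated to an abelian variety}, Algebra Number Theory \textbf{7} (2013), 243--281.

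\bibitem[Ope26]{OAI}
OpenAI, \emph{Milne's rationality conjecture for abelian varieties}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[PR05]{PR1}
G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case. II. Splitting models}, Duke Math. J. \textbf{127} (2005), 193--250.

\bibitem[PR24]{PR2}
G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, Camb. J. Math. \textbf{12} (2024), 1--164.

\bibitem[Ray94]{Ra}
M.~Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque \textbf{223} (1994), 295--319.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton Univ. Press, 1996.

\bibitem[Sch13]{Sch}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1.

\bibitem[Ser94]{Serre}
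J.-P. Serre, \emph{Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 377--400.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, M.~Raynaud, and D.~S. Rim, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[TY07]{TY}
R.~Taylor and T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007), 467--493.

\bibitem[Vog93]{Vo}
D.~Vogan, \emph{The local Langlands conjecture}, Representation theory of groups and algebras, Contemp. Math. \textbf{145}, Amer. Math. Soc., 1993, 305--379.

\end{thebibliography}

\end{document}
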